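\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Nzero}{\mathbb N_0}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dd}{\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\topic}[1]{\medskip\noindent\textbf{\textit{#1}}}

\title{The Classification of Natural Exponential Families\\
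with Log-Affine Generalized Variance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a natural exponential family on $\R^d$ whose generalized
variance is log-affine in the natural parameter is an affine image of a
product of Gaussian and Poisson families. Nothing is assumed about the
dimension, the parameter domain, the support or infinite divisibility. This
settles the case $\beta=0$ of Casalis's question on the cumulant functions
$K$ with $\det\nabla^2K=C\exp\{\langle b,\theta\rangle+\beta K\}$. We also
settle the case $\beta<0$, where the solutions are products of multinomial
families. Thus the variance function is quadratic whenever $\beta\le0$; for
every $\beta>0$ this conclusion fails. As a consequence, a projectively
induced Ricci-flat K\"ahler metric is flat if it is a tube metric or is
rotation invariant.
\end{abstract}

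\noindent\textit{2020 Mathematics Subject Classification.} Primary 62E10,
35J96; Secondary 30D35, 32Q20, 62H05.

\noindent\textit{Keywords.} Generalized variance; Monge--Amp\`ere equation;
multinomial family; natural exponential family; Poisson--Gaussian family;
projectively induced K\"ahler metric.

\section{Introduction}

The determinant of the covariance matrix of a natural exponential family,
its generalized variance, is the squared density of the Jeffreys prior. For
a product of Gaussian and Poisson families it is a log-affine function of
the natural parameter. This paper shows that, up to affine maps, no other
family has this property.

Let $\mu$ be a positive Radon measure on $\R^d$ that is not concentrated on
an affine hyperplane, and put
$Z(\theta)=\int\ee^{\langle\theta,x\rangle}\mu(\dd x)$. We suppose that the
interior $\Theta$ of $\{Z<\infty\}$ is nonempty. The cumulant function is
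$K=\log Z$, and the natural exponential family of $\mu$ is formed by the
laws $P_\theta=\ee^{\langle\theta,x\rangle-K(\theta)}\mu$, $\theta\in\Theta$.
We denote the mean domain $\nabla K(\Theta)$ by $M$, the closed convex hull
of $\supp\mu$ by $Q$, and the Legendre transform of $K$ by $u$. Consider
the equation
\begin{equation}\label{eq:C}
 \det\nabla^2K(\theta)=C\exp\{\langle b,\theta\rangle+\beta K(\theta)\}
 \qquad(\theta\in\Theta),
\end{equation}
with $C>0$, $b\in\R^d$ and $\beta\in\R$, and its special case
\begin{equation}\label{eq:E}
 \det\nabla^2K(\theta)=C\ee^{\langle b,\theta\rangle}
 \qquad(\theta\in\Theta).
\end{equation}
Invertible affine maps of the statistic, exponential tilts and
multiplication of $\mu$ by a constant change $C$ and $b$ but not $\beta$.
We call $\mu$ \emph{Poisson--Gaussian} if an invertible affine map carries
it to a multiple of a product of nondegenerate normal and Poisson laws on
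the line. Such measures solve \eqref{eq:E}.

Equation \eqref{eq:C} says that the standard conjugate priors of the
natural and mean parametrizations agree \cite{GS95}, and Casalis
\cite[p.~1831]{Cas96} asked for its solutions. For \eqref{eq:E},
Kokonendji and Seshadri \cite{KS96} treated $b=0$ with $\Theta=\R^d$.
Kokonendji \cite{Kok03} announced that all solutions are Poisson--Gaussian,
and Kokonendji and Masmoudi \cite{KM06} stated this for infinitely
divisible solutions with $\Theta=\R^d$. Both arguments have gaps, which are
described in \cite[Section~7]{CH26}.

The closest earlier work is that of Cao and Huang \cite{CH26}. They proved
that solutions of \eqref{eq:E} are regular, classified them when $b=0$ or
the laws are infinitely divisible, and found a lattice structure normal to
every exposed face of $Q$ that has positive mass. They left the case
$b\ne0$ open, even in the plane.

\topic{The Log-Affine Case.}
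Our main result is the full classification.

\begin{theorem}[Log-Affine Generalized Variance]\label{thm:main}
In every dimension, the solutions of \eqref{eq:E} are exactly the
Poisson--Gaussian measures.
\end{theorem}

The proof removes one factor at a time. A maximum principle shows that a
statistic which is nonnegative on $Q$ has, in the natural normalization,
variance at most its mean. If $Q$ contains a line, we rescale $K$ along a
ray of direction $b$ and split off a Gaussian factor. Otherwise $\mu$ lives
on a lattice orthant and has an entire generating function. Value
distribution theory shows that the restriction of $\mu$ to each edge of the
orthant is Poisson or binomial. A count of poles on a two-dimensional face
shows that the edges cannot all be binomial, and a Poisson edge yields a
Poisson factor.

\topic{Casalis's Equation with $\beta\ne0$.}
The multinomial family of dimension $k$ and size $n$ has cumulant function
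$n\log(1+\ee^{\theta_1}+\dots+\ee^{\theta_k})$. It solves \eqref{eq:C} with
$b=(1,\dots,1)$ and $\beta=-(k+1)/n$.

\begin{theorem}[Negative Exponent]\label{thm:negative}
For $\beta<0$, the families that satisfy \eqref{eq:C} for some $C$ and $b$
are exactly the invertible affine images of products of multinomial
families whose dimensions $k_j$ and sizes $n_j$ satisfy
$(k_j+1)/n_j=-\beta$ for all $j$.
\end{theorem}

Suppose one assumes that $\mu$ has finite support and defines a smooth
toric variety. Then Theorem~\ref{thm:negative} becomes the classification
of compact toric K\"ahler--Einstein submanifolds of projective space. That
problem was studied by Manno and Salis \cite{MS22} and by Di Scala and
Sombra \cite{DS26}, and its solution is Theorem~B of a preprint of Huang
\cite{Hua26}, as reported in \cite{LC26}. We do not use that preprint, and
we claim no novelty for this special case. The new point in
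Theorem~\ref{thm:negative} is that $\mu$ is arbitrary.

Recall that the variance function is the covariance matrix written in terms
of the mean. The two theorems and Example~\ref{ex:positive} determine when
\eqref{eq:C} forces it to be quadratic.

\begin{corollary}[Quadratic Variance]\label{cor:quadratic}
If $\beta\le0$, every solution of \eqref{eq:C} has a polynomial variance
function of degree at most two. For each $\beta>0$ there is a solution on
$\R^3$ whose variance function is not a polynomial.
\end{corollary}

\topic{Geometric Consequences.}
A smooth function $K$ with $\nabla^2K>0$ on a convex domain $\Theta$ defines
the K\"ahler metric $\omega_K=i\partial\bar\partial K(\operatorname{Re}z)$
on the tube $\Theta+i\R^d$. Equation \eqref{eq:C} means that
$\operatorname{Ric}\omega_K=-\beta\omega_K$. A metric is \emph{projectively
induced} if it admits a holomorphic isometric immersion into a complex
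projective space of finite or infinite dimension.

\begin{corollary}[K\"ahler--Einstein Tubes]\label{cor:tubes}
Let $\omega_K$ be K\"ahler--Einstein, and suppose that a positive multiple
of it is projectively induced near some point. If $\omega_K$ is Ricci-flat,
then it is flat. If its Einstein constant is positive, then it is locally a
product of multiples of Fubini--Study metrics.
\end{corollary}

Loi, Salis and Zuddas \cite{LSZ18} conjectured that projectively induced
Ricci-flat metrics are flat. Corollary~\ref{cor:tubes} proves this for all
tubes, and hence for all metrics with a potential that depends only on
$|\zeta_1|^2,\dots,|\zeta_d|^2$. Earlier cases include radial metrics
\cite{LSZ18,ALPZ26} and tubes with $b=0$ \cite[Theorem~6.3]{CH26}. For
finite-dimensional targets, see \cite{Sal26} and the references there.

\topic{Scope and Organization.}
Casalis's question is answered completely for $\beta\le0$. We do not
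classify the solutions with $\beta>0$, and we say nothing about the
conjecture of \cite{LSZ18} for metrics without symmetry.
Section~\ref{sec:regularity} extends two results of \cite{CH26} to all
$\beta$. Section~\ref{sec:estimates} proves two a priori estimates.
Sections~\ref{sec:gauss} and~\ref{sec:poisson} produce the Gaussian and the
Poisson factors, and Section~\ref{sec:negative} treats $\beta<0$.
Section~\ref{sec:tubes} derives the geometric statement, and
Section~\ref{sec:remarks} concerns $\beta>0$.

\section{Regularity and Exposed Points}\label{sec:regularity}

For $\beta=0$ the two results of this section are contained in
\cite[Theorems~1.1 and~1.5]{CH26}, and our proofs adapt the ones given
there. Write $\widetilde x=(1,x)\in\R^{d+1}$, and let $\nu$ be the image of
the measure
\[
 \frac1{(d+1)!}\det(\widetilde x_0,\dots,\widetilde x_d)^2\,
 \mu(\dd x_0)\cdots\mu(\dd x_d)
\]
under the map $(x_0,\dots,x_d)\mapsto x_0+\dots+x_d$. By the Cauchy--Binet
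formula, the Laplace transform of $\nu$ is $Z^{d+1}\det\nabla^2K$
\cite[Theorem~2.2]{KS96}. So \eqref{eq:C} reads
\begin{equation}\label{eq:nu}
 \int\ee^{\langle\theta,x\rangle}\nu(\dd x)
 =C\ee^{\langle b,\theta\rangle}Z(\theta)^\gamma,\qquad\gamma=d+1+\beta .
\end{equation}

\begin{proposition}[Regularity]\label{prop:regular}
If $\mu$ satisfies \eqref{eq:C}, then $Z=\infty$ on $\partial\Theta$.
Consequently $K\to\infty$ at every point of $\partial\Theta$, and
$M=\inter Q$.
\end{proposition}

\begin{proof}
Otherwise, after a tilt, we may suppose that $0\in\partial\Theta$ and that
$\mu$ is a probability measure, with characteristic function $\varphi$. Fix
$\theta_0\in\Theta$. As $\varepsilon\downarrow0$,
$Z(\varepsilon\theta_0+i\xi)\to\varphi(\xi)$ uniformly in $\xi$. Hence
\eqref{eq:nu} continues analytically to $\varepsilon\theta_0+i\xi$ for small
$\varepsilon$ and $\xi$. Fatou's lemma shows that $\nu$ is finite, and
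dominated convergence gives
\begin{equation}\label{eq:fourier}
 \widehat\nu(\xi)=C\ee^{i\langle b,\xi\rangle}\varphi(\xi)^\gamma
 \qquad\text{near }0.
\end{equation}

Suppose that $\mu$ has moments of order $2k$, where $k\ge0$. Then
$\widehat\nu$ is $C^{2k}$ near $0$, so $\nu$ has moments of order $2k$. By
Fubini's theorem there is an affinely independent tuple $(x_0,\dots,x_d)$
such that each affine function $\ell$ obtained by letting one entry of
$\det(\widetilde x_0,\dots,\widetilde x_d)$ vary satisfies
$\int(1+|x|^{2k})\ell^2\,\dd\mu<\infty$. These $d+1$ functions span all
affine functions, so $\mu$ has moments of order $2k+2$.

Thus $L=\log\varphi$ is smooth near $0$. The Cauchy--Binet formula gives
$\widehat\nu=(-1)^d\varphi^{d+1}\det\nabla^2L$, and so
\[
 \det\nabla^2L=(-1)^dC\exp\{i\langle b,\xi\rangle+\beta L\}.
\]
The matrix $\nabla^2L(0)$ is real and negative definite. Near $0$ this is
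therefore an analytic elliptic system for
$(\operatorname{Re}L,\operatorname{Im}L)$, and smooth solutions of such
systems are real analytic \cite{Mor58}. A law whose characteristic function
is analytic at $0$ has exponential moments. Hence $0\in\Theta$, a
contradiction. The remaining assertions hold for every regular family
\cite[Chapters~8--9]{BN78}.
\end{proof}

\begin{lemma}[Lattice at an Exposed Point]\label{lem:lattice}
Let $\mu$ satisfy \eqref{eq:C}, and let $v$ be an exposed point of $Q$ with
$u(v)<\infty$. After an invertible affine change that sends $v$ to $0$, we
have $\supp\mu\subset\Nzero^d$, the points $0,e_1,\dots,e_d$ are atoms, and
$b=(1,\dots,1)$.
\end{lemma}

\begin{proof}
Translate $v$ to $0$, and let $h=\langle a,\cdot\rangle$ be positive on
$Q\setminus\{0\}$. For $\theta_0\in\Theta$, $Z(\theta_0-\sigma a)$ decreases
to $\mu\{0\}$ as $\sigma\to\infty$. Since $Z\ge\ee^{-u(0)}$, the origin is
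an atom. After tilting and normalizing, $0\in\Theta$ and
$\mu=\delta_0+\mu'$, where $\mu'$ has mass less than one and $h>0$
$\mu'$-almost everywhere. The binomial series turns \eqref{eq:nu} into
\[
 \nu=C\,\delta_b*\sum_{n\ge0}\binom\gamma n\mu'^{*n}.
\]
Let $S=\supp\mu$, and let $\Sigma$ be the closure of the set of finite sums
of points of $S$. Then $\nu\{b\}>0$ and $\supp\nu\subset b+\Sigma$. In
particular,
\begin{equation}\label{eq:support}
 x_0+\dots+x_d\in b+\Sigma
 \qquad\text{for affinely independent }x_0,\dots,x_d\in S.
\end{equation}

Since $\nu\{b\}>0$, there are affinely independent atoms of $\mu$ with sum
$b$. One of them is $0$. Indeed, otherwise we could replace a suitable one
by $0$, keep affine independence and lower the value of $h$ on the sum,
against \eqref{eq:support}. Take the other $d$ atoms as the basis
$e_1,\dots,e_d$. Then $b=(1,\dots,1)$.

If $x\in S$ has $x_i\ne0$, replacing $e_i$ by $x$ in \eqref{eq:support}
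gives $x-e_i\in\Sigma$. So $h\ge\delta:=\min_ih(e_i)$ on $S\setminus\{0\}$.
Suppose that $S\cap\{h<n\delta\}\subset\Nzero^d$, and let $x\in S$ satisfy
$x_i\ne0$ and $h(x)<(n+1)\delta$. Then $x-e_i$ is a limit of sums of points
of $S\cap\{h<n\delta\}$, so $x\in\Nzero^d$. Induction on $n$ finishes the
proof.
\end{proof}

\section{Two Maximum Principles}\label{sec:estimates}

The estimates of this section do not involve a measure. This matters
because we shall apply them to rescaled functions that need not be cumulant
functions. A \emph{closed solution} is a smooth function $K$ on a convex
domain $\Theta$ that has $\nabla^2K>0$, satisfies \eqref{eq:E}, and tends to
$\infty$ at every point of $\partial\Theta$. By
Proposition~\ref{prop:regular}, the cumulant function of a solution of
\eqref{eq:E} is one.

A closed solution is of Legendre type \cite[Section~26]{Roc70}. So
$M=\nabla K(\Theta)$ is open and convex, $u$ is lower semicontinuous on
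$\R^d$ and infinite outside $\overline M$, and $m=\nabla K(\theta)$ is a
diffeomorphism with inverse $\theta=\nabla u(m)$. We use it to identify
functions on $\Theta$ and on $M$. Subscripts on $K$ are directional
derivatives in $\theta$. Subscripts $s$ and $b$ on any other function are
directional derivatives in $m$. Put
\[
 I(m,m')=u(m)-u(m')-\langle\theta',m-m'\rangle
 =K(\theta')-K(\theta)-\langle m,\theta'-\theta\rangle\ge0 .
\]
The first expression makes sense for all $m\in\R^d$. For $m_0\in M$, the
sublevel sets of $I(m_0,\cdot)$ are compact subsets of $M$, and those of
$I(\cdot,m_0)$ are bounded.

The symbols $\grad$ and $\|\cdot\|$ refer to the metric given by
$\nabla^2K$ on $\Theta$, which is given by $\nabla^2u$ on $M$. With
$(K^{ij})=(\nabla^2K)^{-1}$ and summation over repeated indices, let
\[
 \Delta=K^{ij}\partial_{\theta_i}\partial_{\theta_j}
 =K_{ij}\partial_{m_i}\partial_{m_j}+b_i\partial_{m_i}.
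\]
The second form follows from $K^{ij}K_{ijk}=b_k$. Thus
\begin{equation}\label{eq:laplace}
 \Delta\theta=0,\quad\Delta m=b,\quad\Delta I(m_0,\cdot)=d,\quad
 \Delta I(\cdot,m_0)=d+u_b-u_b(m_0).
\end{equation}

\begin{lemma}[Bochner Formulas]\label{lem:bochner}
For nonzero vectors $a$ and $s$, let $(f,R,\kappa,T)$ be either
\[
 (K_a,\ K_{aa},\ \langle a,b\rangle,\ \nabla_\theta^2K_a)
 \qquad\text{or}\qquad
 (u_s,\ u_{ss},\ -u_{sb},\ \nabla_m^2u_s),
\]
and regard $T$ as a self-adjoint operator for the metric. Then
\[
 R=\|\grad f\|^2,\qquad\grad R=T\grad f,\qquad\tr T=\kappa,\qquad
 \Delta R=\|T\|^2 .
\]
If $e=\grad f/\sqrt R$ and $Te=\tau e+v$ with $v\perp e$, then
\begin{equation}\label{eq:bochner}
 R\,\Delta\log R\ge\|v\|^2+(\kappa-\tau)^2/d .
\end{equation}
\end{lemma}

\begin{proof}
The field $\grad f$ is the constant vector $a$ in the coordinates $\theta$,
or $s$ in the coordinates $m$. This gives the first two identities. The
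other two follow by differentiating
$\log\det\nabla^2K=\log C+\langle b,\theta\rangle$, or
$\log\det\nabla^2u=-\log C-u_b$, once and twice. Let $T'$ be the compression
of $T$ to $e^\perp$. Then
$R\Delta\log R=\|T\|^2-\|Te\|^2=\|v\|^2+\|T'\|^2$, and $\tr T'=\kappa-\tau$.
\end{proof}

\subsection{Variance and Mean}

The first estimate is an equality for a Poisson coordinate.

\begin{proposition}[Underdispersion]\label{prop:under}
Let $K$ be a closed solution, and let $h(m)=\langle a,m\rangle-\alpha$,
$a\ne0$, be positive on $M$. Then $g=\langle a,b\rangle$ is positive and
$K_{aa}\le gh$.
\end{proposition}

\begin{proof}
Let $R=K_{aa}$. Fix $\gamma>g_+=\max(g,0)$ and $\varepsilon>0$, and put
$\psi=\gamma h+\varepsilon h^2$ and $\lambda=R/\psi$. It suffices to show
that $\lambda<1$. Indeed, letting $\varepsilon\downarrow0$ and
$\gamma\downarrow g_+$ then gives $0<R\le g_+h$.

Primes denote derivatives in $h$. We have
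$\psi'^2=\gamma^2+4\varepsilon\psi$ and
$\psi'^2-\psi\psi''=(\psi'^2+\gamma^2)/2$. Since $\Delta h=g$ and
$\|\grad h\|^2=R$, Lemma~\ref{lem:bochner} gives
\begin{align*}
 R\,\Delta\log\lambda&\ge\|v\|^2+(g-\tau)^2/d
 +\tfrac12\lambda^2(\psi'^2+\gamma^2)-\lambda g\psi',\\
 R\,\|\grad\log\lambda\|^2&=\|v\|^2+(\tau-\lambda\psi')^2 .
\end{align*}
Consider the set $\{\lambda\ge1\}$. There the last two terms of the first
line add up to at least $\frac12(1-g_+/\gamma)\lambda^2\psi'^2$. Moreover,
\[
 |\tau-\lambda\psi'|\le|\tau-g|+(1+|g|/\gamma)\lambda\psi',\qquad
 R\lambda\le\lambda^2\psi'^2/(4\varepsilon).
\]
So there is a constant $c\in(0,1]$ such that
$\Delta\log\lambda\ge c\|\grad\log\lambda\|^2+c\lambda$ on this set. For
$w=\lambda^{-c}$ this yields $\Delta w\le-c^2$ on $\{w\le1\}$.

Suppose that $w(m_0)\le1$. For $\delta>0$, the function
$w+\delta I(m_0,\cdot)$ attains its minimum on $M$, at a point where
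$w\le1$. At that point $0\le-c^2+\delta d$, which is false for small
$\delta$.
\end{proof}

\subsection{The Depth Function}

Let $b\ne0$, and let $\mathcal H$ be the set of affine functions $h$ that
are positive on $M$ and have $h_b=1$. By Proposition~\ref{prop:under}, every
supporting hyperplane of $M$ is the zero set of some $h\in\mathcal H$. Hence
$\overline M+tb\subset M$ for $t>0$. The \emph{depth} of $m\in M$ is
\[
 \rho(m)=\inf_{h\in\mathcal H}h(m)=\sup\{t:m-tb\in M\}\in(0,\infty].
\]
It satisfies $\rho(m+tb)=\rho(m)+t$ and tends to $0$ at every point of
$\partial M$. The upper bound below is an estimate of Pogorelov type; for
related uses of the maximum principle, see \cite{LX09} and
\cite[Proposition~4.2]{CH26}.

\begin{proposition}[Depth Estimate]\label{prop:depth}
For a closed solution with $b\ne0$, the depth is finite and
\[
 1/\rho\le u_{bb}\le C_d/\rho,\qquad C_d=4d\,\ee^{3d^2}.
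\]
\end{proposition}

\begin{proof}
If $h\in\mathcal H$ has linear part $a$, then
$1=\langle a,b\rangle^2\le K_{aa}u_{bb}\le h\,u_{bb}$. This is the lower
bound. For the upper bound, fix $m_1\in M$, with parameter $\theta_1$, and
$0<r<\rho(m_1)$. Put $U=I(\cdot,m_1)$.

\emph{Step 1: The Set $\{U\le r\}$ Is Compact in $M$.} Let $x\in\partial M$,
and choose $h\in\mathcal H$ with $h(x)=0$ and linear part $a$. Along the ray
$\theta_1-\sigma a$, the function $K+\sigma\langle a,x\rangle$ has
derivative $-h<0$, so the ray stays in $\Theta$. On the ray,
$\dd h/\dd\sigma=-K_{aa}\ge-h$, so $h\ge h(m_1)\ee^{-\sigma}$. Therefore
\[
 U(x)\ge\sup_{\sigma>0}\bigl\{K(\theta_1)-K(\theta_1-\sigma a)
 -\sigma\langle a,x\rangle\bigr\}
 =\int_0^\infty h\,\dd\sigma\ge h(m_1)>r .
\]
Since $U$ is lower semicontinuous with bounded sublevel sets, the claim
follows.

\emph{Step 2: The Maximum Principle.} Put $R=u_{bb}$, $\phi=U_b$,
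$\eta=r-U$ and $p=2d$. The function
\[
 \Psi=\log R-(d-1)\phi+p\log\eta
\]
attains its maximum on $\{\eta>0\}$. We compute there, using
Lemma~\ref{lem:bochner} with $s=b$ and $\kappa=-R$. Write
$\grad U=(\phi/\sqrt R)e+U^\perp$ with $U^\perp\perp e$. The condition
$\grad\Psi=0$ gives
\[
 \tau=(d-1)R+p\phi/\eta,\qquad v/\sqrt R=pU^\perp/\eta .
\]
By \eqref{eq:laplace} and \eqref{eq:bochner},
\[
 0\ge\Delta\Psi\ge\frac{\|v\|^2}R-\frac{p\|U^\perp\|^2}{\eta^2}
 +\frac{(R+\tau)^2}{dR}-\frac{p(d+\phi)}\eta-\frac{p\phi^2}{R\eta^2}.
\]
The first two terms on the right have a nonnegative sum. Put $X=dR\eta$ and
$Y=(R+\tau)\eta=X+p\phi$, and multiply by $dR\eta^2$:
\[
 0\ge Y^2-pdX-(Y-X)X-\tfrac12(Y-X)^2=\tfrac12(X^2+Y^2)-2d^2X .
\]
Thus $X\le4d^2$ and $|Y|\le2d^2$, so that $R\eta\le4d$ and $|\phi|\le3d$.
Comparison with $\Psi(m_1)$ gives $u_{bb}(m_1)r^p\le C_dr^{p-1}$. Now let
$r\uparrow\rho(m_1)$. As $u_{bb}>0$, the depth must be finite.
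\end{proof}

For $m\in M$ we have $u_{bb}(m+\sigma b)\le C_d/\sigma$. Integrating twice
gives
\begin{equation}\label{eq:ray}
 I(m,m+tb)\le C_dt,\qquad I(m+2tb,m+tb)\le C_dt\qquad(t>0).
\end{equation}
By lower semicontinuity the first bound extends to $m\in\overline M$. In
particular, $u$ is finite on $\overline M$. For $x\in\partial M$ we have
$u_{bb}(x+\sigma b)\ge1/\sigma$, and hence
\begin{equation}\label{eq:slope}
 u_b(x+\sigma b)\longrightarrow-\infty\qquad(\sigma\downarrow0).
\end{equation}
Since $u_b$ increases in the direction $b$, it follows that $u_b(x_j)\to-\infty$
whenever $x_j\to x\in\partial M$.

\section{Gaussian Factors}\label{sec:gauss}

This section shows that a line in $Q$ comes from a Gaussian factor.
A splitting theorem for a different weighted Monge--Amp\`ere equation is
proved in \cite{LLMZ26}.

\begin{theorem}[Gaussian Splitting]\label{thm:gauss}
Let $\mu$ satisfy \eqref{eq:E} with $b\ne0$, and suppose that $Q$ contains a
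line of direction $s$. Then $u_{ss}$ is constant. After a linear change of
the statistic, $K$ is the sum of a quadratic polynomial in $\theta_1$ and a
function of $(\theta_2,\dots,\theta_d)$.
\end{theorem}

Throughout the section $\mu$ and $s$ are as in the theorem, so that
$M+\R s=M$. We study the conditional variance
\begin{equation}\label{eq:y}
 y=1/u_{ss}=\min\{K_{aa}:\langle a,s\rangle=1\}.
\end{equation}
The next lemma is the only place in this section where the positivity of
$\mu$ is used beyond regularity. The cumulant inequality in its proof is a
case of \cite[Lemma~5.1]{CH26}.

\begin{lemma}[Conditional Variance]\label{lem:y}
We have $\Delta y\le y_s^2\le2dy$.
\end{lemma}

\begin{proof}
In the second case of Lemma~\ref{lem:bochner}, $y_s=-y\tau$ and
\[
 \Delta y=y\bigl(\|\grad\log R\|^2-\Delta\log R\bigr)\le y^2\tau^2=y_s^2.
\]
For the second inequality, fix a point, and choose coordinates in which
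$\nabla^2K$ is the identity there and $s=|s|e_1$. Then $y\le K_{11}/|s|^2$
everywhere, with equality at the point. So at the point
\[
 y_{ss}\le\frac{\partial^2K_{11}}{\partial m_1^2}
 =K_{1111}-\sum_pK_{11p}^2
 =\sum_{k\ne1}\Bigl(\sum_pK_{1kp}^2-K_{11kk}\Bigr).
\]
The last equality is the identity $\Delta K_{11}=\|T\|^2$. Let $X$ be the
centred statistic, whose coordinates are orthonormal. For $k\ne1$, Bessel's
inequality gives
$\sum_pK_{1kp}^2\le\mathbb E[X_1^2X_k^2]=1+K_{11kk}$. Hence $y_{ss}\le d$ on
$M$. Therefore $0<y(m+\sigma s)\le y+\sigma y_s+d\sigma^2/2$ for all real
$\sigma$, and $y_s^2\le2dy$.
\end{proof}

\subsection{Rescaling along a Ray}

Fix $m_0\in M$. For $t\ge1$ put $m_t=m_0+tb$, $\theta_t=\nabla u(m_t)$ and
\[
 K^t(\xi)=t^{-1}\bigl\{K(\theta_t+A_t\xi)-K(\theta_t)
 -\langle m_t,A_t\xi\rangle\bigr\}.
\]
By John's lemma we can choose the invertible matrix $A_t$ so that
$\{K^t<1\}$ contains a unit ball and has diameter at most $2d$. Then $K^t$
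is a closed solution with vector $b^t=A_t^{\mathsf T}b$. Its mean domain is
$M^t=\Phi_t(M)$, and its Legendre transform $u^t\ge0$ is given by
\[
 u^t(\Phi_tm)=t^{-1}I(m,m_t),\qquad
 \Phi_t(m)=t^{-1}A_t^{\mathsf T}(m-m_t).
\]
The set $M^t$ is invariant along the unit vector
$s^t=A_t^{\mathsf T}s/|A_t^{\mathsf T}s|$. Objects attached to $K^t$ carry
the superscript $t$, and on $M^t$ the subscripts $b$ and $s$ stand for $b^t$
and $s^t$. For instance,
\begin{equation}\label{eq:ct}
 y^t\circ\Phi_t=c_ty,\qquad c_t=|A_t^{\mathsf T}s|^2/t .
\end{equation}

By \eqref{eq:ray}, $u^t(\pm b^t)\le C_d$. So
$|\langle b^t,\xi\rangle|\le K^t(\xi)+C_d$, and the vectors $b^t$ are
bounded. By convexity, for $r\ge1$ the section $\{K^t<r\}$ has diameter at
most $2dr$. It contains a unit ball, its closure is compact in the domain of
$K^t$, and $K^t=r$ on its boundary.

We now apply the standard estimates for the Dirichlet problem on such
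normalized sections \cite{Gut16,Fig17}. The comparison principle bounds
$\det\nabla^2K^t(0)$ above and below. Alexandrov's maximum principle gives a
uniform modulus of continuity for $K^t$ at the boundary of each section. The
estimates of Pogorelov and Calabi bound $(\nabla^2K^t)^{-1}$ and all
derivatives of $K^t$ on $\{K^t\le r-1\}$, uniformly in $t$.

Hence, along a sequence $t\to\infty$ to which we restrict $t$ from now on,
the sections of integer height converge, $b^t\to b^\infty$,
$s^t\to s^\infty$, and $K^t$ converges smoothly on compact sets to a closed
solution $K^\infty$ with vector $b^\infty$. The domain of $K^\infty$ is the
union of the limiting sections, and it contains $0$. By the inverse function
theorem, each compact subset of $M^\infty$ lies in $M^t$ for large $t$, and
$u^t\to u^\infty$ smoothly on it.

\begin{lemma}[Properties of the Limit]\label{lem:limit}
The following hold.
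\begin{enumerate}
\item[\textup{(a)}] $M^\infty+\R s^\infty=M^\infty$, and $b^\infty,s^\infty$
are linearly independent.
\item[\textup{(b)}] For each $\Lambda$ there are $B<\infty$ and a compact
set $E\subset M^\infty$ such that, for large $t$, $|u^t_s|\le B$ on
$\{u^t\le\Lambda\}\cap M^t$ and
$\{x\in M^t:u^t\le\Lambda,\ u^t_b\ge-\Lambda\}\subset E$.
\item[\textup{(c)}] For each $m\in M$, $\limsup_tu^t(\Phi_tm)\le C_d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $u^t_{bb}(0)=t\,u_{bb}(m_t)\ge t/(\rho(m_0)+t)$, we have
$b^\infty\ne0$. Let $x$ and $x+\sigma s^\infty$ lie in $M^\infty$. The depth
$\rho^t$ is invariant along $s^t$, so Proposition~\ref{prop:depth} gives
$u^t_{bb}(x+\sigma s^t)\le C_du^t_{bb}(x)$. In the limit,
\[
 1/\rho^\infty(x+\sigma s^\infty)\le u^\infty_{bb}(x+\sigma s^\infty)
 \le C_du^\infty_{bb}(x).
\]
So the line $x+\R s^\infty$ cannot reach $\partial M^\infty$. Since
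$\rho^\infty$ is finite, this line is not parallel to $b^\infty$.

(b) It suffices to consider sequences $x_t\in M^t$ with
$u^t(x_t)\le\Lambda$. The inequality
$\langle\xi,x_t\rangle\le K^t(\xi)+\Lambda$ shows that a subsequence
converges to a point $x$ with $u^\infty(x)\le\Lambda$. Thus
$x\in\overline{M^\infty}$, and by (a), $x\pm s^\infty+b^\infty\in M^\infty$.
So $u^t$ and $\nabla u^t$ are bounded at the points $x_t\pm s^t+b^t$, and
\eqref{eq:ray} shows that $u^t(x_t\pm s^t)$ is bounded. Convexity and
$u^t\ge0$ give $\pm u^t_s(x_t)\le u^t(x_t\pm s^t)$, which proves the first
assertion.

If also $u^t_b(x_t)\ge-\Lambda$, then $u^t_b(x_t+\sigma b^t)\ge-\Lambda$ for
all $\sigma>0$. Hence $u^\infty_b(x+\sigma b^\infty)\ge-\Lambda$, and
$x\in M^\infty$ by \eqref{eq:slope}.

(c) By \eqref{eq:ray},
\begin{equation}\label{eq:base}
 0\le I(m,m_t)\le C_dt+u(m)-u(m_0)-\langle\theta_t,m-m_0\rangle .
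\end{equation}
So it suffices to show that $\theta_t=o(t)$. Otherwise, along a subsequence,
$|\theta_t|\ge\varepsilon t$ and $\theta_t/|\theta_t|\to-a$. Then
\eqref{eq:base} gives $\langle a,m-m_0\rangle\ge-C_d/\varepsilon$ on $M$, so
$\langle a,b\rangle>0$ by Proposition~\ref{prop:under}. But
$\langle\theta_t,b\rangle$ increases with $t$, so $\langle a,b\rangle\le0$.
\end{proof}

\subsection{Comparison across Scales}

For fixed $m$, the point $\Phi_tm$ may approach the boundary of $M^\infty$.
The next lemma compares values at this point with values on a compact subset
of $M^\infty$.

\begin{lemma}[Comparison]\label{lem:compare}
For $0<\varepsilon\le1$ there is a compact set
$E_\varepsilon\subset M^\infty$ with the following property. Let $m\in M$,
and let $t$ be large, depending only on $m$ and $\varepsilon$. Suppose that
$w\ge0$ is smooth on $M^t$, that $\Delta^tw\le w_s^2$, and that
$\Delta^tw/(1+w)$ is bounded above. If $w(\Phi_tm)\le\omega$ with
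$0<\omega\le1$, then
\[
 \min_{E_\varepsilon}w\le(1+\varepsilon)\omega .
\]
\end{lemma}

\begin{proof}
Put $\delta=\varepsilon\omega/(C_d+1)$ and $W=w+\delta u^t$. By
Lemma~\ref{lem:limit}(c), $\inf W\le(1+\varepsilon)\omega$. By
\eqref{eq:laplace}, $\Delta^tu^t=d+u^t_b$.

We first show that the infimum is attained, keeping $t$ fixed. Let $x_j$
minimize $W+j^{-1}I^t(0,\cdot)$. Then $W(x_j)\to\inf W$, so $w(x_j)$,
$u^t(x_j)$ and $x_j$ are bounded. At $x_j$ we have
$0\le\Delta^tw+\delta(d+u^t_b)+d/j$, so $u^t_b(x_j)$ is bounded below. By
\eqref{eq:slope}, a subsequence converges to a point $x\in M^t$, and $x$
minimizes $W$.

Now $u^t(x)\le\Lambda_1:=2(C_d+1)/\varepsilon$. Let $B$ be given by
Lemma~\ref{lem:limit}(b) for $\Lambda_1$. At $x$ we have
$w_s=-\delta u^t_s$, and therefore
\[
 0\le\Delta^tW\le\delta^2B^2+\delta(d+u^t_b).
\]
Thus $u^t_b(x)\ge-d-B^2$. So $x$ lies in the set $E$ of
Lemma~\ref{lem:limit}(b) for $\Lambda=\max(\Lambda_1,d+B^2)$. We take this
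set as $E_\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
\emph{Step 1: An Upper Bound.} Let $a$ be any vector with
$\langle a,b^\infty\rangle=0$ and $\langle a,s^\infty\rangle=1$. By
Lemma~\ref{lem:limit}(a) such vectors exist, and there are $a^t\to a$ with
$\langle a^t,b^t\rangle=0$ and $\langle a^t,s^t\rangle=1$. For
$R=K^t_{a^ta^t}$, inequality \eqref{eq:bochner} with $\kappa=0$ gives
$\Delta^t\log R\ge\|\grad\log R\|^2/d$. That is, $\Delta^tR^{-1/d}\le0$.
Apply Lemma~\ref{lem:compare} to the multiple of $R^{-1/d}$ that equals $1$
at $\Phi_tm$. Since $y^t\le R$ by \eqref{eq:y}, we get
\begin{equation}\label{eq:upper}
 \limsup_tc_t\,y(m)\le(1+\varepsilon)^d\max_{E_\varepsilon}K^\infty_{aa}
 \qquad(m\in M,\ 0<\varepsilon\le1).
\end{equation}
In particular $c_t$ is bounded, and we may suppose that $c_t\to c$.

\emph{Step 2: The Limit Splits.} Let $y_*=\inf_My\ge0$. By \eqref{eq:ct},
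$y^\infty\ge cy_*$. By Lemma~\ref{lem:y}, whose inequalities rescale with a
change of the constant $2d$ only, Lemma~\ref{lem:compare} applies to
$w=y^t-c_ty_*$. Choosing $m$ with $y(m)$ close to $y_*$, we can take
$\omega$ as small as we like. Hence $\min_{E_1}y^\infty=cy_*$. In
particular $cy_*>0$, and $u^\infty_{ss}$ attains its maximum in $M^\infty$.
Since $\Delta^\infty u^\infty_{ss}=\|T\|^2\ge0$, the strong maximum
principle shows that $u^\infty_{ss}$ is constant and that
$T=\nabla^2u^\infty_s$ vanishes.

\emph{Step 3: Return to the Original Scale.} By Step~2, the vector
$a=y^\infty\nabla u^\infty_s$ is constant. It satisfies
\[
 \langle a,s^\infty\rangle=1,\qquad
 \langle a,b^\infty\rangle=-y^\infty\tr T=0,\qquad
 K^\infty_{aa}=y^\infty=cy_* .
\]
Insert this vector in \eqref{eq:upper} and let $\varepsilon\downarrow0$.
This gives $y(m)\le y_*$ for every $m$, so $y$ is constant.

As in Step~2, it follows that $\nabla^2u_s=0$. The constant vector
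$a=y\nabla u_s$ then satisfies $\langle a,s\rangle=1$ and $\nabla K_a=ys$.
In dual coordinates with $a=e_1$ and $s=e_1$, this says that $K_{11}=y$ and
$K_{1j}=0$ for $j\ne1$.
\end{proof}

\section{Poisson Factors}\label{sec:poisson}

This section analyses a solution at an exposed point and completes the proof
of Theorem~\ref{thm:main}. Until Section~\ref{sec:split}, $\beta$ is
arbitrary. We suppose that $\mu$ satisfies \eqref{eq:C}, is normalized as in
Lemma~\ref{lem:lattice}, and has $\mu\{0\}=1$. Put
\[
 G(x)=\sum_{\alpha\in\Nzero^d}\mu\{\alpha\}x^\alpha,\qquad
 F_i(x)=G(xe_i),
\]
so that $Z(\theta)=G(\ee^{\theta_1},\dots,\ee^{\theta_d})$. We also suppose
that $G$ is entire and that each $F_i$ has exponential type. Both properties
will be checked when the results are applied.

Let $m_i=x_i\partial_iG/G$. For $S\subset\{1,\dots,d\}$, let
$J_S=\det(\partial m_i/\partial x_j)_{i,j\in S}$, a meromorphic function on
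the coordinate subspace $\C^S$. For the full index set, \eqref{eq:C} says
that this Jacobian equals $CG^\beta$ on the positive orthant. The identity
continues along paths in the connected set $\{G\ne0\}$. On $\C^S$ and for
$j\notin S$, we have
$\partial m_j/\partial x_l=\delta_{jl}\,\partial_jG/G$, so the Jacobian
matrix is block triangular. Therefore
\begin{equation}\label{eq:face}
 |J_S|\prod_{j\notin S}\Bigl|\frac{\partial_jG}G\Bigr|=C|G|^\beta
 \qquad\text{on }\C^S\setminus\{G=0\}.
\end{equation}
So $J_S$ and the $\partial_jG$, $j\notin S$, have no zeros on this set. For
polynomials, this passage to faces is the heredity of the generalized
Einstein condition of Di Scala and Sombra \cite{DS26}.

\subsection{Edges and Two-Dimensional Faces}

For polynomials the next lemma is known \cite{MS22,DS26}. The absence of
critical points of the mean is also exploited, under additional hypotheses,
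in \cite[Appendix~B]{CH26}. Our proof uses Nevanlinna's link between locally
univalent functions and linear differential equations, through the following
classical fact \cite[Chapters~4--5]{Lai93}. If $A$ is entire and $w''+Aw=0$
has a nonzero solution $w$ of finite order, then $A$ is a polynomial; if
moreover $A\ne0$, then $w$ has order $1+\frac12\deg A$.

\begin{lemma}[Edges]\label{lem:edge}
Each $F_i$ equals $\ee^{cx}$ or $(1+cx)^n$, with $c>0$ and $n\ge1$ an
integer.
\end{lemma}

\begin{proof}
Write $F=F_i$ and $m=xF'/F$. At a zero $x_0$ of $F$ of multiplicity $k$, the
function $m$ has a simple pole with residue $kx_0\ne0$. By \eqref{eq:face},
$m'$ has no zeros. So $1/m'$ is entire, of order at most one, and all its
zeros are double. Write $1/m'=w^2$. Then $w$ is entire of order at most one,
its zeros are simple, and they are the zeros of $F$.

The function $mw$ is entire, and $m'w^2=1$ gives $(mw)''=mw''$. Hence $w''$
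vanishes at the zeros of $w$, and $A=-w''/w$ is entire. By the fact quoted
above, $A$ is constant. Thus $w'^2+Aw^2$ is constant, and the residue
$-1/w'(x_0)^2$ of $m$ is the same at all zeros $x_0$. Since it equals
$kx_0$, there are only finitely many zeros. A solution of $w''+Aw=0$ with
$A$ constant has infinitely many zeros or at most one.

Hadamard's theorem now gives $F=(1+c_1x)^n\ee^{c_2x}$ with $n\ge0$. Then
$m'=nc_1(1+c_1x)^{-2}+c_2$, which has a zero unless $nc_1c_2=0$. Finally,
$F'(0)>0$ fixes the sign of the remaining constant.
\end{proof}

If every edge is binomial, a tilt makes $F_i=(1+x)^{n_i}$ for all $i$.

\begin{lemma}[Binomial Edges]\label{lem:binomial}
Suppose that $F_i=(1+x)^{n_i}$ for all $i$. Then there are integers
$k_{ij}$, $i\ne j$, such that $\partial_jG(xe_i)=n_j(1+x)^{n_i+k_{ij}}$ and
\begin{equation}\label{eq:k}
 \sum_{j\ne i}k_{ij}=2+\beta n_i,\qquad n_jk_{ij}=n_ik_{ji},\qquad
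 k_{ij}\le0 .
\end{equation}
\end{lemma}

\begin{proof}
We have $J_{\{i\}}=n_i(1+x)^{-2}$. The functions $\partial_jG(xe_i)$,
$j\ne i$, have nonnegative coefficients and constant terms $n_j$. By
\eqref{eq:face} their product grows polynomially on $(0,\infty)$, and they
can vanish only at $-1$. So each is a polynomial of the stated form, and
\eqref{eq:face} gives the first relation. Both sides of the second equal
$\partial_i\partial_j\log G(0)$.

Suppose that $k_{12}\ge1$. Then also $k_{21}\ge1$. Put
$Y(x,y)=G(x,y,0,\dots,0)$ and $J=J_{\{1,2\}}$. The triangular form of the
Jacobian on $y=0$ gives
\begin{equation}\label{eq:J0}
 J(x,0)=n_1n_2(1+x)^{k_{12}-2}.
\end{equation}
Let $f_1,\dots,f_r$ be the distinct irreducible factors of the germ of $Y$
at $(-1,0)$. Each $f_l(x,0)$ vanishes at $x=-1$ to a finite order
$o_l\ge1$. All zeros and poles of $J$ lie in $\{Y=0\}$, so the germ of $J$
is a unit times $\prod_lf_l^{-p_l}$, with integers $p_l$. By \eqref{eq:J0},
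\begin{equation}\label{eq:count}
 \sum_lp_lo_l=2-k_{12}\le1 .
\end{equation}
We compute the pole orders $p_l$. In the coordinates
$(\theta_1,\theta_2)=(\log x,\log y)$ we have $xyJ=\det\nabla^2\log Y$.

\emph{Step 1: Branches Other than $x=-1$.} Near a generic point of such a
branch, $Y$ is a unit times $f^q$, where $q\ge1$ and $\nabla f\ne0$. With
subscripts denoting derivatives of $f$ in $\theta$,
\[
 \det\nabla^2\log Y
 =-q^2\,\frac{f_{11}f_2^2-2f_{12}f_1f_2+f_{22}f_1^2}{f^3}+O(f^{-2}).
\]
The numerator vanishes identically on the branch only if the branch is a
straight line in the coordinates $\theta$. Since $x$ is not constant on the
branch, this would mean $\dd y/y=c\,\dd x/x$ there, for a constant $c$. That
is impossible, because in a local parametrization only the left side has a
pole at $(-1,0)$. So $p_l=3$ for every such branch.

\emph{Step 2: The Branch $x=-1$.} By Step~1 and \eqref{eq:count}, the line
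$x=-1$ must be one of the branches. Hence $Y(-1,y)\equiv0$. By symmetry
$Y(x,-1)\equiv0$. Write $Y=(1+x)^q\widetilde Y$ with
$\widetilde Y(-1,\cdot)\not\equiv0$. Then $\widetilde Y(-1,-1)=0$. Near a
generic point of the line $x=-1$,
\[
 \det\nabla^2\log Y
 =\frac{qx}{(1+x)^2}\,(y\partial_y)^2\log\widetilde Y+O(1).
\]
The function $(y\partial_y)^2\log\widetilde Y(-1,y)$ has a double pole at
$y=-1$, so it is not identically zero. Thus $p_l=2$ for this branch.

All the $p_l$ are therefore at least $2$, which contradicts
\eqref{eq:count}.
\end{proof}

\subsection{Splitting at a Poisson Edge}\label{sec:split}

From now on $\beta=0$. One Poisson edge gives a case of equality in
Proposition~\ref{prop:under}, and the equality propagates.

\begin{proposition}[Poisson Splitting]\label{prop:poisson}
If $F_1=\ee^{cx}$, then $K-c\ee^{\theta_1}$ does not depend on $\theta_1$.
\end{proposition}

\begin{proof}
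Use Lemma~\ref{lem:bochner} with $a=e_1$, so that $R=K_{11}$ and $\kappa=1$.
By Proposition~\ref{prop:under},
\[
 q:=K_1-K_{11}=-x_1^2\,\partial_1^2\log G\ge0 .
\]
We have $\partial q/\partial\theta_1=R(1-\tau)$, and so
\begin{equation}\label{eq:q}
 \Delta q=1-\|T\|^2\le1-\tau^2\le2(1-\tau)
 =\frac2R\,x_1\partial_1q .
\end{equation}

Substitute $x_j=|\zeta_j|^2$ with $\zeta\in\C^d$. The function $\log G$
becomes a smooth function on $\C^d$. Where no $\zeta_j$ vanishes, its
complex Hessian is $(K_{ij}/(\zeta_i\bar\zeta_j))$, which is positive
definite with determinant $C$. By continuity it is positive definite on all
of $\C^d$. On functions of $x$, the operator $\Delta$ is the Laplacian of
this K\"ahler metric, and $x_1\partial_1$ is a smooth vector field.

At $\zeta=(1,0,\dots,0)$ we have $R=c>0$ and $q=0$. Near this point,
\eqref{eq:q} is an elliptic inequality with smooth coefficients, and
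$q\ge0$. By the strong maximum principle $q$ vanishes near the point, and by
analyticity it vanishes everywhere.

Hence $\tau=1$ and $\|T\|=1$, so $T$ is the orthogonal projection onto $e$.
This means that $K_{1ij}=K_{1i}K_{1j}/K_{11}$. As $K_{11}=K_1$, the function
$\log K_1$ is affine in $\theta$. Finally $K_1/x_1\to c$ as $x\to0$, so
$K_1=c\ee^{\theta_1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mu$ solve \eqref{eq:E}. If $b=0$, Proposition~\ref{prop:under} shows
that $M$ lies in no half-space, so $M=\R^d$. Then $u$ is an entire convex
function with constant Hessian determinant. By the
J\"orgens--Calabi--Pogorelov theorem \cite{Pog72} it is quadratic, and $\mu$
is Gaussian. This recovers \cite[Theorem~1.2]{CH26}.

Let $b\ne0$. If $Q$ contains a line, Theorem~\ref{thm:gauss} splits off a
Gaussian term from $K$. Otherwise $Q$ has an exposed point
\cite[Theorem~18.7]{Roc70}, and $u$ is finite there by \eqref{eq:ray}.
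Normalize $\mu$ as in Lemma~\ref{lem:lattice}, with $\mu\{0\}=1$.
Proposition~\ref{prop:under} gives $0<K_{ii}\le K_i$. So $K$ cannot blow up
at a finite point of a line parallel to $e_i$. Hence $\Theta=\R^d$, and $G$
is entire. The same inequality says that $\partial_i^2\log G\le0$ on the
closed positive orthant. Thus $F_i(x)\le\exp(F_i'(0)x)$ for $x\ge0$, and
$F_i$ has exponential type because its coefficients are nonnegative.

The edges are not all binomial, since \eqref{eq:k} with $\beta=0$ would give
$2\le0$. By Lemma~\ref{lem:edge}, some $F_i$ is an exponential, and
Proposition~\ref{prop:poisson} splits off a Poisson term from $K$.

In both cases, in suitable affine coordinates, one coordinate is normal or
Poisson under $P_\theta$ and is independent of the others. If $d>1$, the
cumulant function of the other coordinates satisfies \eqref{eq:E} on an open
set, hence on its whole domain by analyticity. Induction on $d$ completes
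the proof.
\end{proof}

\section{Multinomial Families}\label{sec:negative}

This section proves Theorem~\ref{thm:negative}. We need the following part
of a theorem of Berman and Berndtsson \cite[Theorem~1.1]{BB13}. Let $P$ be a
convex body with $0$ in its interior. Suppose that $\phi$ is a smooth convex
function on $\R^d$ such that $\det\nabla^2\phi=\ee^{-\phi}$ and $\nabla\phi$
is a diffeomorphism onto $\inter P$. Then $\phi$ differs from the support
function of $P$ by a bounded function, and $\phi$ is unique up to
translations of $\R^d$.

\begin{proof}[Proof of Theorem~\ref{thm:negative}]
The products in the theorem satisfy \eqref{eq:C}. Conversely, let $\mu$
satisfy \eqref{eq:C} with $\beta=-\lambda<0$.

\emph{Step 1: The Support Is Finite.} Translating the statistic by
$-b/\lambda$ makes $b=0$. We may also suppose that $0\in\Theta$ and
$Z(0)=1$. We claim that $0\in\inter Q$. Otherwise $\langle a,\cdot\rangle\ge0$
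on $Q$ for some unit vector $a$. For $\sigma\ge0$ put
$z=Z(-\sigma a)\le1$. Since $P_{-\sigma a}\le z^{-1}\mu$, Jensen's
inequality shows that the second moments of $P_{-\sigma a}$ are
$O(z^{-1/p})$ for each $p\ge1$. By Hadamard's determinant inequality,
\[
 Cz^{-\lambda}=\det\nabla^2K(-\sigma a)
 \le C'_p\,z^{-(d-1)/p}K_{aa}(-\sigma a).
\]
For large $p$ this bounds $K_{aa}(-\sigma a)$ below by a positive constant.
Then $K_a(-\sigma a)\to-\infty$, although $K_a\ge0$. This proves the claim.

By Proposition~\ref{prop:regular}, $0\in M$, so $K$ grows at least linearly.
The convex set $M$ has volume $\int_\Theta C\ee^{-\lambda K}\dd\theta<\infty$
and is therefore bounded. Hence $\Theta=\R^d$, and the theorem quoted above
applies to $\lambda K$ plus a constant. It shows that $u$ is bounded on $Q$.
So Lemma~\ref{lem:lattice} applies at every exposed point. It follows that
$\supp\mu$ is finite and that $Q$ is a polytope.

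\emph{Step 2: The Facets near a Vertex.} Fix a vertex $v$, and use the
coordinates of Lemma~\ref{lem:lattice} at $v$. Now $G$ is a polynomial, so
all edges are binomial and Lemma~\ref{lem:binomial} applies. The neighbours
of $v=0$ are the points $n_ie_i$.

The basis that Lemma~\ref{lem:lattice} provides at $n_ie_i$ points along the
edges there. It generates the same lattice $\mathbb Z^d$, namely the group
generated by the differences of support points. So it consists of $-e_i$ and
vectors $e_j+p_je_i$, $j\ne i$, and the polynomial $\partial_jG(xe_i)$ has
degree $n_i+p_j$. Thus $p_j=k_{ij}$. Consequently
\[
 x_i+\sum_{j\ne i}|k_{ij}|x_j\le n_i\qquad\text{on }Q,
\]
and equality defines the only facet $\Pi_i$ that contains $n_ie_i$ but not
$0$.

Evaluating at $n_je_j$ gives $n_i|k_{ji}|=n_j|k_{ij}|\le n_i$. So each
$k_{ij}$ is $0$ or $-1$. Moreover $k_{ij}=-1$ if and only if
$\Pi_i=\Pi_j$, and in that case $n_i=n_j$. The indices therefore fall into
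blocks $B$, on each of which $n_i$ has a constant value $n_B$. By
\eqref{eq:k}, $\lambda n_B=|B|+1$. We have shown that
\[
 Q\subset Q_v:=\prod_B\Bigl\{(x_i)_{i\in B}:x_i\ge0,\
 \sum_{i\in B}x_i\le n_B\Bigr\},
\]
and that $Q$ and $Q_v$ have the same edges at $v$.

\emph{Step 3: $Q$ Is a Product of Simplices.} The two polytopes also have
the same two-dimensional faces at $v$. This is clear for the triangles. If
$k_{ij}=0$, the edge of $Q$ that leaves $n_ie_i$ in the direction $e_j$ has
length at most $n_j$. Exchanging the roles of $0$ and $n_ie_i$ gives the
reverse inequality, so the face is the whole rectangle.

Let $v'$ be a neighbour of $v$, and view $Q_v$ and $Q_{v'}$ in the same
coordinates. By the last paragraph they have the same edges at $v'$. Two of
these edges that lie in different blocks of $Q_{v'}$ span a parallelogram
contained in $Q\subset Q_v$. So they also lie in different blocks of $Q_v$.
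Hence $Q_{v'}\subset Q_v$, and by symmetry $Q_{v'}=Q_v$. The edge graph of
$Q$ is connected, so all the $Q_v$ coincide. Every vertex of $Q$ is a vertex
of this common polytope and has the same edges in both. Thus $Q=Q_v$.

Finally, in the coordinates at $v$, the function
$K_0=\sum_Bn_B\log(1+\sum_{i\in B}\ee^{\theta_i})$ satisfies \eqref{eq:C}
with the same $b$ and $\beta$ as $K$, and it has the same mean domain. The
uniqueness part of the theorem of Berman and Berndtsson, applied after the
translation of Step~1, gives $K(\theta)=K_0(\theta+\theta_0)+\text{const}$
for some $\theta_0$. So the two families are equal.
\end{proof}

\section{Projectively Induced K\"ahler--Einstein Tubes}\label{sec:tubes}

To pass from metrics to measures we use \cite[Corollary~6.2]{CH26}. It
states that if $K$ is real analytic and $c\,\omega_K$ is projectively
induced near a point, where $c>0$, then $\ee^{cK}$ agrees on $\Theta$ with
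the Laplace transform of a positive measure that is not concentrated on a
hyperplane.

\begin{proof}[Proof of Corollary~\ref{cor:tubes}]
The function $K$ solves the analytic elliptic equation \eqref{eq:C} with
$\beta\le0$, so it is real analytic \cite{Mor58}. By the result just quoted,
$cK$ is the restriction of a cumulant function. That function satisfies
\eqref{eq:C}, with exponent $\beta/c$, on $\Theta$, and hence on its whole
domain by analyticity.

If $\beta=0$, Theorem~\ref{thm:main} shows that, after a linear change of
variables, $cK$ is an affine function plus a sum of terms $c_j\theta_j^2$
and $c_j\ee^{\theta_j}$, one for each $j$. The metric is Euclidean in the
corresponding coordinates $z_j$ and $\ee^{z_j/2}$. If $\beta<0$,
Theorem~\ref{thm:negative} applies, and in the coordinates $\ee^{z_j/2}$
each multinomial factor gives a multiple of a Fubini--Study metric.
\end{proof}

A K\"ahler potential that depends only on $|\zeta_1|^2,\dots,|\zeta_d|^2$ is
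locally a tube potential in the coordinates $z_j=2\log\zeta_j$, away from
the coordinate hyperplanes. This gives the assertion on rotation invariant
metrics made in the introduction.

\section{Further Remarks}\label{sec:remarks}

Poisson--Gaussian families have affine variance functions, and products of
multinomial families have quadratic ones. The following example proves the
rest of Corollary~\ref{cor:quadratic}. It is a tube form of the
K\"ahler--Einstein metric of a Cartan--Hartogs domain over the bidisc. The
idea that such domains give nonhomogeneous projectively induced metrics is
due to Loi and Zedda \cite{LZ11}.

\begin{example}[Positive Exponent]\label{ex:positive}
Let $\beta>0$ and $c=4/\beta$. Let $\gamma_r$ be the measure
$x^{r-1}\dd x/\Gamma(r)$ on $(0,\infty)$, and put
\[
 \mu=\sum_{n\ge0}\binom{c+n-1}{n}\,
 \delta_n\otimes\gamma_{2(c+n)/3}\otimes\gamma_{2(c+n)/3}.
\]
Then $Z=((\theta_1\theta_2)^{2/3}-\ee^{\theta_0})^{-c}$ on the set where
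$\theta_1,\theta_2<0$ and the base is positive. With
$\psi=-\frac23\log(\theta_1\theta_2)$ and $f(\tau)=-\log(1-\ee^\tau)$, we
have $K=c\psi+cf(\theta_0+\psi)$. Since $1+f'=\ee^f$,
$f''=\ee^{\tau+2f}$ and $\det\nabla^2\psi=\frac49\ee^{3\psi}$,
\[
 \det\nabla^2K=c^3f''(1+f')^2\det\nabla^2\psi
 =\tfrac49c^3\,\ee^{\theta_0+\beta K}.
\]
So \eqref{eq:C} holds. On the other hand,
$K_{12}=m_0m_1m_2/(c(c+m_0))$ is not a polynomial in the mean.
\end{example}

\begin{remark}[The Remaining Range]
There are reasons not to expect a short list of solutions for $\beta>0$.
Caib\u ar, Loi and Mossa \cite[Corollary~1.2]{CLM26} showed that every
positive multiple of Calabi's K\"ahler--Einstein metric on the tube over a
ball in $\R^d$ is projectively induced when $d\le9$, while small multiples
are not when $d\ge10$. By the result quoted in Section~\ref{sec:tubes},
their theorem gives further solutions of \eqref{eq:C} for every $\beta>0$ in
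dimensions up to nine. This range of Casalis's question remains open.
\end{remark}

\end{document}
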